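\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{con*}{Conjecture}
\def\g{\gamma}
\def\LP{\mathcal{LP}}

\begin{document}

\title{Zeros of $\zeta'(s)$ of type 2 and a conjecture of Stopple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta(s)=\pi^{-s/2}\Gamma(s/2)\zeta'(s)$. A zero $\beta'+i\g'$ of
$\zeta'(s)$ is of type 2 if the curve $\Re\,\eta(s)=0$ through it ends
at two zeros $1/2+i\g^\pm$ of $\zeta(s)$. On the Riemann Hypothesis we
prove Stopple's conjecture that, over these zeros,
$\liminf(\beta'-1/2)\log\g'=0$ if and only if
$\liminf(\g^+-\g^-)\log\g'=0$. When the normalized gap is small,
$\beta'-1/2$ is shown to lie asymptotically between $1/20$ and $1/16$
times $(\g^+-\g^-)^2\log\g'$. If the zeros of $\zeta(s)$ are simple,
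a positive proportion of the zeros of $\zeta'(s)$ are of type 2.
\end{abstract}

\maketitle

\section{Introduction}

We write $s=\sigma+it$, and reserve $\rho=1/2+i\g$ and
$\rho'=\beta'+i\g'$ for non-real zeros of $\zeta(s)$ and $\zeta'(s)$.
The Riemann Hypothesis (RH) is assumed everywhere. A quantity is
``large'' if it exceeds a suitable absolute constant. We put
$$
h(s)=\pi^{-s/2}\Gamma(s/2),\qquad \eta(s)=h(s)\zeta'(s).
$$

K. Soundararajan \cite{Sou} conjectured that
$\liminf(\beta'-1/2)\log\g'=0$ exactly when $\zeta(s)$ has arbitrarily
small normalized gaps between zeros. Y. Zhang \cite{Zha} introduced
$\eta(s)$ and proved that small gaps produce such zeros of
$\zeta'(s)$. In the other direction, M. Z. Garaev and C. Y.
Y{\i}ld{\i}r{\i}m \cite{GYi} obtained small gaps from the stronger
hypothesis $\liminf(\beta'-1/2)\log\g'(\log\log\g')^2=0$, and M.
Radziwi{\l}{\l} \cite{Rad} proved a statistical converse. The
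difficulty, studied by H. Ki \cite{Ki} and by D. W. Farmer and Ki
\cite{FKi}, is that a long unbalanced run of well separated zeros of
$\zeta(s)$ could also draw a zero of $\zeta'(s)$ to the critical line.

J. Stopple \cite{Sto} proposed to single out the zeros of $\zeta'(s)$
that belong to a pair of zeros of $\zeta(s)$. Like A. Speiser
\cite{Spe}, he used level curves. At a simple zero $\rho$, the number
$\eta(\rho)$ is purely imaginary. By a \emph{link} we mean a path from
a zero $\rho'$ to a simple zero $\rho$ which lies in $\sigma>1/2$,
apart from its end, and which $\eta$ maps homeomorphically onto the
segment $[0,\eta(\rho)]$. The zero $\rho'$ is of \emph{type 0} if no
link starts there. It is of \emph{type 2} if it is linked to two zeros
$1/2+i\g^\pm$, with $\g^-<\g^+$, at which $\Im\,\eta$ has opposite
signs. We call $\g^\pm$ its \emph{feet}. They are not assumed to be
consecutive. These are Stopple's definitions when the curves
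$\Re\,\eta=0$ do not branch. We allow branching, and then every
admissible pair of feet is taken into account. A multiple zero of
$\zeta(s)$ is counted as a zero of type 2 with $\g^-=\g^+=\g'$.

\begin{con*}(Stopple.)
Assume RH. As $\rho'$ runs over the zeros of type 2, the conditions
\begin{align*}
&\textnormal{(A)}\quad \liminf_{\g'\to\infty}(\beta'-1/2)\log\g'=0,\\
&\textnormal{(B)}\quad \liminf_{\g'\to\infty}(\g^+-\g^-)\log\g'=0
\end{align*}
imply each other.
\end{con*}

Stopple reduced this to an unproved lower bound for the curvature of
the level curves, and classified $10^6$ zeros near height $10^{10}$
numerically. We prove the conjecture without estimating curvature.

\begin{thm}\label{thm main}
Assume RH. Then \textnormal{(A)} and \textnormal{(B)} are equivalent.
\end{thm}

Thus the factor $(\log\log\g')^2$ of \cite{GYi} is not needed for zeros
of type 2. The theorem says nothing about the other zeros of
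$\zeta'(s)$, so it does not settle Soundararajan's conjecture.

That (B) implies (A) follows from a two-sided estimate.

\begin{thm}\label{thm ratio}
Assume RH. For each $\varepsilon>0$ there is $\delta>0$ with the
following property. If $\rho'$ is of type 2, $\g'>1/\delta$ and
$0<(\g^+-\g^-)\log\g'<\delta$, then $\g^-$ and $\g^+$ are consecutive
ordinates, $\g^-<\g'<\g^+$, and
$$
\frac1{20}-\varepsilon<\frac{\beta'-1/2}{(\g^+-\g^-)^2\log\g'}
<\frac1{16}+\varepsilon .
$$
\end{thm}

F. Ge \cite{Ge} showed that a thin box beside any sufficiently close
pair of consecutive zeros contains exactly one zero of $\zeta'(s)$.
The zero in Theorem \ref{thm ratio} is therefore Ge's zero. The value
$1/16$ is the familiar one for an isolated pair (compare
\cite{DFFHMP}). The new point is the lower bound. For functions with
only real zeros it has no analogue without the type condition, as
$(1-w^2)e^{bw}$ with $b$ large shows.

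A count of level curves in \cite{Sto} gives $\gg T$ zeros of type 2 up
to height $T$. Our last result gives the true order of magnitude.

\begin{thm}\label{thm prop}
Assume RH, and count zeros with multiplicity. For large $T$ there are
$\gg T\log T$ zeros of type 0 with $T<\g'<2T$. If the zeros of
$\zeta(s)$ are simple, the same holds for type 2.
\end{thm}

Section \ref{sec prelim} fixes notation and states six lemmas. From
these we derive Theorems \ref{thm ratio}, \ref{thm main} and
\ref{thm prop} in Section \ref{sec thms}. The lemmas are proved in the
remaining three sections.

\section{Preliminary results}\label{sec prelim}

We pass to the variable $z=t+iy$ by putting $s=1/2-iz$. After a complex
conjugation, $\rho$ becomes the real point $\g$, and $\rho'$ becomes
$z'=\g'+i(\beta'-1/2)$. With $\xi$ denoting Riemann's function, set
$$
\Xi(z)=\xi(s),\qquad V(z)=h(s)\zeta(s)=\frac{-2\,\Xi(z)}{z^2+1/4},\qquad
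E(z)=i\eta(s),\qquad f(z)=i\,\frac{\zeta'}{\zeta}(s),
$$
$$
G(z)=-\frac{\Xi'}{\Xi}(z)=\sum_\g\frac1{\g-z},\qquad
G_\g(z)=G(z)-\frac1{\g-z},\qquad \ell(t)=\tfrac12\log t .
$$
The terms $\pm\g$ of the sum are taken together. Along a link $E$ is
real and $|E|$ increases. Hence a link follows the gradient of
$\log|E|$ wherever that gradient is non-zero. We use five elementary
facts.

(i) For $y>0$ we have $\Im\,G>0$ and $|G'|\le \Im\,G/y$. Consequently
$|G(z_1)|\le e^d|G(z_2)|$, where $d$ is the distance between $z_1$ and
$z_2$ in the metric $|dz|/y$. The same holds for $G_\g$.

(ii) We have $E=Vf=-V'-i(h'/h)(s)V$. For large $t$ and bounded $y$,
Stirling's formula gives
$$
V'/V=-G+O(1/t),\qquad f=G-i\ell(t)+O(1),\qquad f'=G'+O(1/t).
$$

(iii) On the real axis $\Im\,E=-V\,\Re(h'/h)$. So at large real points
$E$ is real only at the ordinates. At a large simple ordinate, (ii)
gives Zhang's formula \cite{Zha}
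$$
\partial_y\log|E|=-\Re(h'/h)<0 .
$$
The curve $\Im\,E=0$ therefore crosses the axis there transversally,
with $|E|$ increasing downwards.

(iv) For $\sigma\ge100$ we have $\Re(h'/h)>1>|\zeta''/\zeta'|$. So
$\partial_y\log|E|>0$ on $y=100$, and all links lie in $y<100$. A link
with $\g'>0$ also stays in $t>0$, since $E$ is purely imaginary on
$t=0$.

(v) Let $U\ge1$, let $F$ be holomorphic with $|F|\le e^U$ on a disc,
and let $D$ be the concentric disc of one fifth the radius. Suppose
that $\max_D|F|\ge e^{-U}$. Then $\arg F$ changes by $O(U)$ along any
zero-free segment in $D$. Also $\max|F|\ge e^{-O(U)}$ on any arc in
$D$ of diameter comparable to that of $D$. Indeed, scale the radius to
$1$. By Jensen's formula and the Borel--Carath\'eodory inequality,
$F=Pe^q$ on $D$, where $P$ is a monic polynomial of degree $m\ll U$
and $q\ll U$. Each zero of $P$ contributes at most $\pi$ along a
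segment, and $\max|P|\ge(d/4)^m$ on an arc of diameter $d$.

Our first lemma expresses $\arg\Xi$ through angles. For a real number
$c$ which is not an ordinate, and for $y>0$, let
$$
A_c(z)=\Im\int_c^zG(w)\,dw=-\arg\frac{\Xi(z)}{\Xi(c)} .
$$
Let $\phi_\g\in(0,\pi)$ be the angle at $\g$ between the directions of
$c$ and $z$. Let $n(c,t)$ be the signed number of ordinates between $c$
and $t$. Put $\psi(\phi)=\phi-\sin\phi\cos\phi$. Then $\psi\ge0$, and
$\psi(\phi)\le2\sin^3\phi$ for $\phi\le\pi/2$.

\begin{lem}\label{lem angle}
We have $y\,\Im\,G=\sum_\g\sin^2\phi_\g$ and
\begin{equation}\label{eq angle}
A_c(z)-y\,\Re\,G(z)=\sum_{\g>c}\psi(\phi_\g)-\sum_{\g<c}\psi(\phi_\g).
\end{equation}
In particular,
\begin{equation}\label{eq count}
|A_c(z)-\pi n(c,t)|\le3y|G(z)| .
\end{equation}
\end{lem}

Let $\LP$ be the Laguerre--P\'olya class, which consists of the locally
uniform limits of real polynomials with only real zeros
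\cite[Chapter VIII]{Lev}. It contains $\Xi$ and is closed under
differentiation. If $Z\in\LP$ is not identically zero and $g=-Z'/Z$,
then for some $\kappa\ge0$,
\begin{equation}\label{eq LP}
g'(w)=\kappa+\sum_a\frac1{(a-w)^2},\qquad
\partial_v\log|Z(w)|=\Im\,g(w)=v\Big(\kappa+\sum_a\frac1{|a-w|^2}\Big).
\end{equation}
Here $w=u+iv$, and $a$ runs over the zeros of $Z$. In statements about
sequences we omit the index and pass freely to subsequences.

\begin{lem}\label{lem limit}
Suppose that $T\to\infty$, $r>0$, $r\ell(T)\to\lambda<\infty$ and
$r|G(T+ir)|\ll1$. Along a subsequence there are real numbers $C\ne0$
and a function $Z\in\LP$, not identically zero, such that
$$
V(T+rw)/C\to Z(w),\qquad rE(T+rw)/C\to-Z'(w)-i\lambda Z(w)
$$
locally uniformly. Also $rG(T+rw)\to g(w)$ away from the zeros of $Z$.
\end{lem}

The next two lemmas describe links on scales below the mean spacing.

\begin{lem}\label{lem trap}
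Let $\g\to\infty$ through simple ordinates. If $r\ell(\g)\to0$ and
$r|G_\g(\g+ir)|\gg1$, then every link ending at $\g$ stays within
$O(r)$ of $\g$.
\end{lem}

\begin{lem}\label{lem pigeon}
In Lemma \ref{lem limit}, suppose that $\lambda=1$ and that $Z$ has a
multiple zero at $0$. Suppose also that all but finitely many
ordinates are simple. Then there are zeros of type 2 with
$\g'=T+O(1)$ and $\g^\pm=T+o(1/\log T)$.
\end{lem}

The main work lies in the last two lemmas. The first says that far
from the critical line a link can only pass where $\zeta'/\zeta$ is
exponentially small.

\begin{lem}\label{lem deep}
There are absolute constants $c_0,K>0$ such that every point $t+iy$ of
a link, with $t$ large and $y\ell(t)\ge K$, satisfies
$$
|f(t+iy)|<\ell(t)\,e^{-c_0y\ell(t)} .
$$
\end{lem}

The second treats the unbalanced configurations mentioned in the
introduction. Put
$$
M(t)=\frac{|G(t+i/\ell(t))|}{\ell(t)} .
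$$

\begin{lem}\label{lem strong}
Suppose that $\g'\to\infty$, $(\beta'-1/2)\log\g'\to0$ and
$M(\g')\to\infty$. Then every link from $z'$ ends at a point
$\g=\g'+o(1/\log\g')$.
\end{lem}

\section{Proofs of Theorems \ref{thm ratio}, \ref{thm main} and
\ref{thm prop}}\label{sec thms}

\begin{proof}[Proof of Theorem \ref{thm ratio}]
Take zeros of type 2 with $\g'\to\infty$ and
$0<(\g^+-\g^-)\log\g'\to0$. It is enough to verify the conclusions
along a subsequence. Put $T=(\g^++\g^-)/2$ and $r=(\g^+-\g^-)/2$.

We first check that $r\ell(T)\to0$. If a link from $z'$ has diameter at
least $1$, then by (v) its initial part of diameter $1$ contains a
point where $|\zeta'|\ge\g'^{-O(1)}$. Since
$|h|=e^{-\pi t/4}t^{O(1)}$ and $|E|$ increases along the link, we have
$\g^\pm\le2\g'$ in any case. Also $T\to\infty$, because $r\to0$.

Each foot contributes to $\Im\,G_\g$ at the other, so
$r|G_\g(\g+ir)|\ge1/5$ for $\g=\g^\pm$. By Lemma \ref{lem trap}, both
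links lie within $O(r)$ of $T$. Moreover $r|G(T+ir)|$ is bounded.
Otherwise, by (i), Lemma \ref{lem trap} would apply at both feet with a
radius $o(r)$, and the two links could not meet.

Apply Lemma \ref{lem limit} with $\lambda=0$, and work in the variable
$w$. We have $Z(\pm1)=0$, and the rescaled $E$ tends to $-Z'$. By
Rolle's theorem and \eqref{eq LP}, $\partial_v\log|Z'|>0$ for $v>0$.
Follow a link backwards from its foot, so that $|E|$ decreases. Far
enough along the sequence it cannot reach any fixed height $v>0$. The
union of the two links is therefore an arc from $-1$ to $1$ whose
height tends to $0$, and $E$ is monotone on it. Evaluate $E$ at the
first point of the arc with a given real part, and pass to the limit.
This shows that $Z'$ is monotone on $[-1,1]$.

After a change of sign, $Z$ is thus positive and strictly concave on
$(-1,1)$. Its zeros $\pm1$ are simple, so the feet are consecutive. Let
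$u_0$ be the zero of $Z'$ in $(-1,1)$, and let $\tau>0$ be small.
Between the first points of the arc with real parts $u_0\pm\tau$, the
rescaled $E$ changes sign and is $O(\tau)$. Hence $(z'-T)/r\to u_0$,
and in particular $\g^-<\g'<\g^+$. Since $f(z')=0$, we obtain
$$
\ell(T)+O(1)=\Im\,G(z')=(\beta'-1/2)\,r^{-2}\big(g'(u_0)+o(1)\big).
$$
The quotient in the theorem therefore tends to $1/(8g'(u_0))$. It
remains to prove that $2\le g'(u_0)\le5/2$.

Write $g(w)=2w/(1-w^2)+g_1(w)$. By \eqref{eq LP}, $g_1$ is
non-decreasing on $[-1,1]$, which gives $g'(u_0)\ge2$. The inequalities
$Z''(\pm1)\le0$ say that $g_1(1)\le1/2$ and $g_1(-1)\ge-1/2$. So $2g_1$
is either constant or a self-map of
$(\mathbb C\setminus\mathbb R)\cup(-1,1)$. On $(-1,1)$ the hyperbolic
metric of this domain is a multiple of $du/(1-u^2)$. By the
Schwarz--Pick lemma,
$$
g_1'(u_0)\le\frac{1-4g_1(u_0)^2}{2(1-u_0^2)} .
$$
Now $g_1(u_0)=-2u_0/(1-u_0^2)$. With $p=u_0^2$ we conclude that
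$$
g'(u_0)\le\frac{2(1+p)}{(1-p)^2}+\frac1{2(1-p)}-\frac{8p}{(1-p)^3}
=\frac52-\frac{3p+18p^2-5p^3}{2(1-p)^3}\le\frac52 .
$$
\end{proof}

The values $2$ and $5/2$ are attained by $1-w^2$ and
$(1-w^2)e^{-w^2/4}$, both of which lie in $\LP$ and are concave on
$[-1,1]$.

\begin{proof}[Proof of Theorem \ref{thm main}]
If $\zeta(s)$ has infinitely many multiple zeros, then (A) and (B) both
hold by our convention. Assume that it has only finitely many. Then (B)
implies (A) by Theorem \ref{thm ratio}.

Suppose that (A) holds, and take zeros of type 2 with $\g'\to\infty$
and $(\beta'-1/2)\log\g'\to0$. If $M(\g')\to\infty$ along a
subsequence, then Lemma \ref{lem strong} applies to both links and
gives (B).

Otherwise $M(\g')$ is bounded. Apply Lemma \ref{lem limit} with $T=\g'$
and $r=1/\ell(T)$. Since $E(z')=0$ and $(z'-T)/r\to0$, we get
$Z'(0)+iZ(0)=0$. Both $Z(0)$ and $Z'(0)$ are real, so both vanish.
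Lemma \ref{lem pigeon} now gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm prop}]
We use Selberg's method for the Gaussian behaviour of $\zeta'/\zeta$
(see \cite{Guo}, \cite{Les}). Let $R$ be a large parameter, and put
$y_0=R/\log T$, $x=T^{1/\sqrt R}$ and $\sigma_1=1/2+1/\log x$.
Selberg's formula \cite[\S14.21]{Tit} states that, for
$\sigma\ge\sigma_1$ and $T\le t\le2T$,
$$
-\frac{\zeta'}{\zeta}(s)=D(s)
+O\big(x^{1/2-\sigma}(|D(\sigma_1+it)|+\log T)\big),\qquad
D(s)=\sum_{n<x^2}\frac{\Lambda_x(n)}{n^s}.
$$
Here $0\le\Lambda_x(n)\le\Lambda(n)$, with equality on the right for
$n\le x$. Choose $t$ uniformly in $[T,2T]$, and consider
$$
X_t(w)=-y_0\frac{\zeta'}{\zeta}(1/2+it+y_0w),\qquad |w-2|\le1 .
$$
We let $T\to\infty$ and then $R\to\infty$.

By the mean value theorem for Dirichlet polynomials, the supremum over
$w$ of the error term has $L^2$ norm $O(Re^{-\sqrt R})$, and the proper
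prime powers contribute $o(1)$. The sum over primes has bounded mean
square on $|w-2|\le3/2$, which gives tightness. Each of its mixed
moments agrees asymptotically, once $R$ is large, with the moment
obtained by replacing the $p^{-it}$ by independent uniform phases. Its
coefficients tend to $0$ uniformly, and the prime number theorem gives
$$
y_0^2\sum_p\Lambda_x(p)^2p^{-1-y_0(w_1+\overline{w_2})}
\longrightarrow(w_1+\overline{w_2})^{-2}.
$$
Hence $X_t$ converges in law to the Gaussian analytic function with
this covariance, namely
$$
X(w)=\frac4{(w+2)^2}\sum_{j\ge0}\omega_j\sqrt{j+1}
\Big(\frac{w-2}{w+2}\Big)^j,
$$
where the $\omega_j$ are independent standard complex Gaussians.

With positive probability $\omega_1$ is so large that $|X|>1$ on the
circle $|w-2|=1$ and $X$ has a zero inside. This is an open condition.
So for each large fixed $R$ it holds for $X_t$ on a set of $t$ of
measure $\gg T$. On the corresponding circle in the $z$-plane we have
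$|f|>(\log T)/R$ and $y\log T\ge R$. If $R$ is large enough, no link
meets this circle, by Lemma \ref{lem deep}. The zero inside is then of
type 0. One zero serves for a set of $t$ of measure at most $2y_0$, so
there are $\gg T\log T$ zeros of type 0.

Now assume that the ordinates are simple, and consider the rectangle
$T<t<2T$, $0<y<100$. Move its vertical sides slightly so that they
avoid the zeros of $EE'$. Let $N$ count the ordinates on its base. Let
$N'$ count the zeros of $E$ inside it, and let $N_0$ and $N_2$ count
those of types 0 and 2.

From each ordinate, follow the curve $\Im\,E=0$ with $|E|$ decreasing.
At a critical point of $E$ there are as many outgoing branches as
incoming ones, so we can arrange that no two paths share an arc. By
(iii) and (iv), each path either reaches a zero of $E$, and is then a
link, or leaves through a vertical side. On each side $\Im\,E$ has
$O(\log T)$ zeros, by Backlund's argument with Jensen's formula
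\cite[\S9.4]{Tit}. For the centre in that argument we take a point with
$40\le y\le60$ where $|\Im\,E|\ge|E|/2$. Such a point exists because
$\arg E$ changes there at a rate close to $\pi/4$ in absolute value.

A zero of multiplicity $m$ receives at most $m$ paths of each sign. It
receives none if it is of type 0, and it receives both signs only if it
is of type 2. Therefore
$$
N\le N'-N_0+N_2+O(\log T).
$$
Berndt's formula \cite{Ber} gives $N'=N+O(T)$. Thus
$N_2\ge N_0-O(T)\gg T\log T$.
\end{proof}

\section{Proofs of Lemmas \ref{lem angle}, \ref{lem limit},
\ref{lem trap} and \ref{lem pigeon}}

\begin{proof}[Proof of Lemma \ref{lem angle}]
If $\g>c$, the term $1/(\g-z)$ contributes $\phi_\g$ to $A_c$ and
$e^{i\phi_\g}\sin\phi_\g$ to $yG$. If $\g<c$, it contributes
$-\phi_\g$ and $-e^{-i\phi_\g}\sin\phi_\g$. Summation gives the two
identities. Moving the base point from $c$ to a point next to $t$
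subtracts $\pi n(c,t)$ from $A_c$ and makes every angle at most
$\pi/2$. The right side of \eqref{eq angle} is then at most
$2y\,\Im\,G$ in absolute value, and \eqref{eq count} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem limit}]
The function $Y(w)=\Xi(T+rw)/|\Xi(T+ir)|$ lies in $\LP$. It satisfies
$|Y(i)|=1$ and $|(Y'/Y)(i)|\le B$ for a fixed $B$. Taking imaginary
parts gives $\sum_a|a-i|^{-2}\le B$, where $a$ runs over its zeros.
Hadamard's factorization about the point $i$, together with
$|(1-p)e^p|\le e^{|p|^2/2}$, yields
$$
|Y(w)|\le\exp\big(B|w-i|+B|w-i|^2/2\big).
$$
By Montel's theorem a subsequence converges to some $Z\in\LP$ with
$|Z(i)|=1$. The remaining assertions follow from (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem trap}]
For fixed $\g$, the quantity $r|G_\g(\g+ir)|$ tends to $0$ with $r$. So
by decreasing $r$ we may assume that it equals a positive constant.
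Apply Lemma \ref{lem limit} with $T=\g$ and $\lambda=0$. Then $Z(0)=0$,
and $g(w)=-1/w+g_0(w)$ with $g_0$ not identically zero.

We claim that $Z''/Z'>0$ at some point $u_+>0$. If $Z'$ vanishes in
$[0,\infty)$, take $u_+$ just to the right of such a zero. If it does
not, then $Z$ has no positive zero and $g<0$ on $(0,\infty)$. Thus
$g_0(u)<1/u$ for all $u>0$. As $g_0$ is non-decreasing and not
identically zero, this forces $g_0(0)<0$. Then
$Z''(0)/Z'(0)=-2g_0(0)>0$, and any small $u_+$ will do.

In the same way $Z''/Z'<0$ at some $u_-<0$, and $g_0(0)>0$ if $Z'$ has
no zero in $(-\infty,0]$. In particular $Z'$ has a real zero, so
$\partial_v\log|Z'|>0$ for $v>0$.

For small $\tau>0$, the gradient of $\log|Z'|$ therefore points
strictly outwards on the top and on the two vertical sides of
$[u_-,u_+]\times[0,\tau]$. Eventually the same is true for the rescaled
$\log|E|$. A link, followed backwards from $\g$, cannot leave this
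rectangle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem pigeon}]
Let $k\ge2$ be the order of $Z$ at $0$. Then $Z'+iZ$ has order $k-1$
there. Write $E_*(w)=rE(T+rw)/C$. By Rouch\'e's theorem there are a
fixed disc about $0$ and a fixed $\tau>0$ such that, eventually, the
equation $E_*(w)=b$ has exactly $k-1$ roots in the disc for each
$b\in[-\tau,\tau]$. These roots can be arranged into $k-1$ continuous
paths $w_j(b)$.

There are exactly $k$ rescaled ordinates in the disc. They are distinct
and tend to $0$, and $E_*$ is real and $o(1)$ at each of them. Two of
them must lie on the same path, say at $b_1<b_2$. By (iii) we may
choose them so that the path avoids the real axis for $b_1<b<b_2$.

If this part of the path were below the axis, then by (iii) $|b|$ would
increase on entering $(b_1,b_2)$ from either end. That is impossible.
So it is above the axis, and $|b|$ decreases on entering from either
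end. Thus $b_1<0<b_2$, and $w_j(0)$ is a zero of type 2 with the
required feet.
\end{proof}

\section{Proof of Lemma \ref{lem deep}}

\begin{proof}[Proof of Lemma \ref{lem deep}]
We shall take $c_0$ small and $K=3/c_0$. Implied constants are
independent of $c_0$. Suppose that the inequality fails at a point
$T+iy_0$ of a link, and put $L=\ell(T)$. Let $z_1=t_1+iy_1$ be the last
point of the link in the compact set
$$
\mathcal P=\{t+iy:\ y_0\le y\le100,\ |t-T|\le L^4(y-y_0),\
|f|\ge Le^{-c_0Ly}\}.
$$
Note that $Le^{-c_0Ly}<L/10$ for $y\ge y_0$.

We first show that $|f(z_1)|\le L/10$. On $\mathcal P$ we have
$|G|\ll L^2$, by (i) and the bound $G(t+2i)\ll L$. We also have
$\Im\,G\gg1/L$, since there is an ordinate within bounded distance. If
$|f(z_1)|>L/10$, then (i) and (ii) give $|f'/f|\le11\,\Im\,G/K$ at
$z_1$. Hence
$$
\partial_y\log|E|\ge\tfrac12\Im\,G,\qquad |\nabla\log|E||\le2|G|
$$
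there. The link then moves upwards with $|dt|\ll L^3\,dy$ and stays in
$\mathcal P$ a little longer. This contradicts the choice of $z_1$.

Next let $z=t+iy$ be $z_1$ or a later point of the link, and suppose
that
\begin{equation}\label{eq cone}
|t-t_1|\le y-y_1,\qquad |f(z)|\le L/10 .
\end{equation}
Let $Q$ be the square with centre $z$ and half side $a=y/100$. We
claim that the link leaves $Q$ through the top.

The function $f/(G+iL)$ is bounded by $2$ on the upper half-disc with
centre $t_1$ and radius $1000$. At $z_1$ its modulus is at least
$\frac13e^{-c_0Ly_1}$. The disc $|w-z|\le a$ either contains $z_1$ or
has harmonic measure $\gg y_1/y$ as seen from $z_1$. By the
two-constants theorem,
$$
\max_{|w-z|\le a}|f(w)|\ge Le^{-O(U)},\qquad\text{where } U=c_0Ly\ge3 .
$$
By (i) we have $f\ll L$ on $|w-z|\le y/2$. So (v) applies to $f/L$ on
this disc. Moreover, (i) and \eqref{eq cone} give $|G-iL|\le L/8$ on a
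slightly larger square than $Q$. For $w_1,w_2$ in that square,
\begin{equation}\label{eq linear}
\log V(w_2)-\log V(w_1)=-iL(w_2-w_1)(1+\vartheta),\qquad
|\vartheta|\le1/7 .
\end{equation}

Suppose that the link leaves $Q$ at a point $w_2$ of the bottom. By
(v), it has earlier passed a point $w_1$ with $|w_1-z|\le a/10$ and
$|f(w_1)|\ge Le^{-O(U)}$. From \eqref{eq linear},
$$
\log|E(w_2)/E(w_1)|\le-aL/2+O(U).
$$
This is negative if $c_0$ is small, although $|E|$ increases along the
link.

Suppose that the link leaves through a vertical side. Then a subarc in
$Q$ crosses a vertical strip of width between $0.9a$ and $a$, whose
edges we may take free of zeros of $E$. Let $w_1$ and $w_2$ be the left
and right ends of this subarc. Go from $w_1$ down to a zero-free
horizontal line just below $Q$, along that line, up to $w_2$, and back
along the subarc. This is a positively oriented Jordan curve. On the
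three segments $\arg V$ changes by at most $-aL/2$ in total, by
\eqref{eq linear}, and $\arg f$ changes by $O(U)$, by (v). On the
subarc $\arg E$ is constant. For small $c_0$ the total change of
$\arg E$ is negative, contrary to the argument principle. This proves
the claim.

The point of exit has height $1.01y$, which is below $100$ by (iv), and
it satisfies the first inequality in \eqref{eq cone}. It comes after
$z_1$, so it is not in $\mathcal P$. Hence it satisfies the second
inequality as well. Starting at $z_1$, we can therefore repeat the step
indefinitely. This contradicts (iv).
\end{proof}

\section{Proof of Lemma \ref{lem strong}}

\begin{proof}[Proof of Lemma \ref{lem strong}]
Put $L=\ell(\g')$. Fix $K_1>K+2$ with $K_1e^{-c_0K_1}<1$. Write $A=A_c$,
where the base point $c$ will be chosen later. Since $E=Vf$ is real on
the link, we have $\arg f\equiv A+o(1)\pmod\pi$ on it as long as
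$|t-\g'|\le1$.

Follow the link from $z'$ to the first point $z_*=t_*+iy_*$ at which
one of the following happens:
\begin{enumerate}
\item[(a)] the link ends;
\item[(b)] $f$ lies on the negative imaginary axis;
\item[(c)] $Ly=K_1$;
\item[(d)] $|t-\g'|=1$.
\end{enumerate}
Near $z'$ we have $y|G|=o(1)$. By \eqref{eq count}, $\arg f$ is then
close to a multiple of $\pi$, so (b) does not occur near $z'$ and
$z_*$ is well defined. Let $J$ be the open subarc from $z'$ to $z_*$.
There is an integer $m$ such that, on $J$,
\begin{equation}\label{eq phase}
\arg f=A+m\pi+o(1),\qquad -\pi/2<\arg f<3\pi/2 .
\end{equation}
In particular $A$ varies by $O(1)$ on $J$. This excludes (d), because
$\arg h$ would change by $\pm L+O(1)$, while $\arg\zeta(s)=o(L)$
uniformly for $\sigma\ge1/2$ on RH \cite[\S14.14]{Tit}.

Suppose that (a) occurs and $M(t_*)\to\infty$. By (i) there is
$r=o(1/L)$ with $r|G_\g(\g+ir)|\ge1$ at $\g=t_*$. Lemma \ref{lem trap}
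then gives the result. We show that every other possibility leads to a
contradiction.

We may assume that $M(t_*)\ll1$ in case (a). In case (b), we have
$\Re\,G(z_*)\ll1$ and $|G(z_*)|\le L+O(1)$, by (ii) and $\Im\,G>0$.
Also $A(z_*)\equiv\pi/2+o(1)\pmod\pi$, so \eqref{eq count} gives
$y_*|G(z_*)|\ge1/2$ and $Ly_*\gg1$. In case (c), Lemma \ref{lem deep}
gives $y_*|f(z_*)|\le1$. Using (i) and (ii), we find in all three
cases that
\begin{equation}\label{eq end}
M(t_*)\ll1,\qquad y_*|G(z_*)|\ll1,\qquad
y_*|\Re\,G(z_*)|\le1+o(1).
\end{equation}
In case (a), values at $z_*$ are understood as limits along $J$.

Since $M(\g')\to\infty$, (i) shows that $L|t_*-\g'|\to\infty$. We assume
that $\g'<t_*$. The other case is its mirror image. Apply
\eqref{eq count} at $z'$ and at $z_*$. As $A$ varies by $O(1)$ on $J$,
there are only $O(1)$ ordinates between $\g'$ and $t_*$.

Now apply Lemma \ref{lem limit} with $T=t_*$ and $r=1/L$. The limit $Z$
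has no zeros on some half-line $(-\infty,u_1]$, where $u_1<0$. It is
not constant: in case (a) it vanishes at $0$, and in the other cases
$|G(z_*)|\gg L$ with $Ly_*\asymp1$. For each fixed $u\le u_1$, the
rescaled arc $J$ eventually meets the segment
$$
S_u=\{u+iv:\ 0\le v\le K_1\}.
$$
By \eqref{eq LP}, $g$ is non-decreasing on the half-line,
$|g'|\le g'(u)$ on $S_u$, and $g'(u)\to\kappa$ as $u\to-\infty$.

Suppose first that $g\ge0$ on the half-line. Then $\kappa=0$ and
$$
g(u)=g(-\infty)+\sum_a\frac1{a-u}\gg\frac1{|u|}\qquad(u\to-\infty).
$$
Hence $|Z(u)|\to\infty$. For $-u$ large we have, on $S_u$,
$$
|Z'+iZ|=|Z|\,|g-i|\ge|Z(u)|/2 .
$$
Fix $u$ so that this exceeds the maximum of $|Z'+iZ|$ on $[0,iK_1]$.
Then $|E|$ is larger at a point of $J$ than at $z_*$, which is
impossible.

So $g$ is negative and bounded away from $0$ near $-\infty$. If
$\kappa>0$, it tends to $-\infty$. Whether or not $\kappa>0$, both
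$g'(u)/|g(u)|$ and $g'(u)/g(u)^2$ tend to $0$. We can therefore fix
$u\le u_1$ such that
$$
\Re\,g<0\qquad\text{and}\qquad\Big|\frac{g'}{g-i}\Big|<|\Re\,g|
\qquad\text{on }S_u .
$$
Choose the base point $c=t_*+u/L$. On $S_u$, the rescaled function
$\arg f-A$ converges uniformly to
$$
\Omega(v)=\arg\big(g(u+iv)-i\big)-\int_0^v\Re\,g(u+iv_1)\,dv_1 ,
$$
where the argument lies in $(\pi/2,3\pi/2)$. We have $\Omega(0)>\pi$,
since $g(u)-i$ is in the open third quadrant. Also
$$
\Omega'(v)=\Re\,\frac{g'}{g-i}-\Re\,g>0 .
$$
Since $J$ meets $S_u$, the integer $m$ in \eqref{eq phase} is at least
$2$. It follows from \eqref{eq phase} that
\begin{equation}\label{eq upper}
A(z_*)\le-\pi/2+o(1).
\end{equation}

On the other hand, $Z$ has no zero in $(-\infty,u]$. So $L(t_*-\g)$
tends to infinity uniformly for the ordinates $\g<c$, and their angles
$\phi_\g$ at $z=z_*$ tend to $0$ uniformly. By Lemma \ref{lem angle}
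and \eqref{eq end},
$$
\sum_{\g<c}\psi(\phi_\g)\le2\sum_{\g<c}\sin^3\phi_\g
=o\big(y_*\Im\,G(z_*)\big)=o(1).
$$
Now \eqref{eq angle} and \eqref{eq end} give
$$
A(z_*)\ge y_*\Re\,G(z_*)-o(1)\ge-1-o(1).
$$
Since $\pi/2>1$, this contradicts \eqref{eq upper}.
\end{proof}

\end{document}
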